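\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newcommand{\B}{\overline{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\ubdim}{\overline{dim}_B}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Lipschitz images beyond dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balka and Keleti proved that a compact metric space $B$ is a Lipschitz image of a subset of a compact metric space $A$ whenever $\hdim A>\ubdim B$. We find the optimal form of this theorem for arbitrary gauge functions $g$ and $h$. The conditions $\iH^h(A)>0$ and $N(B,r)\le 1/g(r)$ guarantee such a map if and only if $h(r)\le g(Cr)^{1+\eps}$ for some $C,\eps>0$ and all small $r$.

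Sufficiency follows from a stronger, pointwise theorem, in which each point of $B$ may use its own Frostman measure on $A$. The price is an arbitrarily small power of the covering number of the family of measures, and no subpolynomial factor suffices.

As applications we characterize the compact metric spaces that can be mapped onto the Hilbert cube by a Lipschitz map, we determine the best H\"older exponent for every compact convex domain and every compact target, and we describe the spaces with a majorizing measure as the Lipschitz images of the subsets of one convex set.
\end{abstract}
\maketitle

\section{Introduction}

One usually compares the sizes of two metric spaces in order to rule out a Lipschitz map from one onto the other. Such a comparison can also produce a map. Using a theorem of Mendel and Naor \cite{MN1}, Keleti, M\'ath\'e and Zindulka \cite{KMZ} mapped every compact metric space of Hausdorff dimension greater than $d$ onto $[0,1]^d$. Balka and Keleti \cite[Theorem~1.5]{BK} extended this to arbitrary targets. Let us write $B\preceq A$ if there are a compact set $A'\subset A$ and a Lipschitz onto map $f\colon A'\to B$.

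\begin{theorem}[Balka--Keleti, 2024]\label{t:BK}
If $A$ and $B$ are compact metric spaces with $\hdim A>\ubdim B$, then $B\preceq A$.
\end{theorem}

Finer results are known for special spaces. Balogh and Z\"ust \cite{BZ} and Badger and Schul \cite{BS} gave summability conditions when the domain is an interval or a cube; see also \cite{Ba}. Zindulka \cite{Z} studied maps onto balls and self-similar sets. Self-similar sets of equal dimension were treated by Ruan and Xiao \cite{RX} and by G\'asp\'ar \cite{G1}, and G\'asp\'ar \cite{G2} mapped every set of positive measure in $\mathbb R^d$ onto a cube.

For general pairs we know of no improvement of Theorem~\ref{t:BK}. It says nothing if both spaces are zero dimensional or both are infinite dimensional. It also measures $A$ at its thinnest scales and $B$ at its thickest scales and places, which may be unrelated.

\begin{question}\label{q}
(a) At a given scale, how much larger than $B$ must $A$ be to guarantee $B\preceq A$?

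(b) Can the comparison be made separately at each point of $B$?
\end{question}

\subsection{Lipschitz images and gauge functions}

Let $N(B,r)$ be the least number of closed balls of radius $r$ that cover $B$. The next theorem answers Question~\ref{q}(a). The gauge functions need not be doubling or regular in any way.

\begin{theorem}\label{t:gauge}
For any gauge functions $g$ and $h$ the following are equivalent.
\begin{enumerate}[(i)]
\item If $A$ and $B$ are compact metric spaces, $\iH^h(A)>0$ and $N(B,r)\le 1/g(r)$ for all small $r$, then $B\preceq A$.
\item There are $C,\eps>0$ such that $h(r)\le g(Cr)^{1+\eps}$ for all small $r$.
\end{enumerate}
If these hold and $B$ is geodesic, then the map in (i) can be defined on all of $A$.
\end{theorem}

Theorem~\ref{t:BK} is the case $h(r)=r^s$, $g(r)=r^{s'}$ with $s>s'>0$.

\subsection{A pointwise condition}

For a finite Borel measure $\mu$ on $A$ put
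\[
Q(\mu,r)=\max_{x\in A}\mu(\B(x,r)).
\]
We equip the probability measures on $A$ with the $\infty$-Wasserstein metric $W$, see Section~\ref{s:prel}. Our main result answers Question~\ref{q}(b).

\begin{theorem}\label{t:main}
For every $0<\eps\le1$ there is a $c>0$ with the following property. Let $A$ and $B$ be compact metric spaces, let $\nu$ be a probability measure on $B$, and let $\iM$ be a set of probability measures on $A$. Assume that for every $y\in B$ there is a $\mu_y\in\iM$ such that
\begin{equation}\label{e:main}
Q(\mu_y,r)\le c\,\frac{\nu(\B(y,r))^{1+\eps}}{N(\iM,cr)^{\eps}}\qquad\text{for all }0<r\le\diam B.
\end{equation}
Then there are a compact set $A'\subset A$ and an onto map $f\colon A'\to B$ with Lipschitz constant at most $1/c$. If $B$ is geodesic, then we can take $A'=A$.
\end{theorem}

To get $B\preceq A$ it is enough to check \eqref{e:main} for $r$ below a threshold independent of $y$, since we may shrink the metric of $B$. For the same reason $\B(y,r)$ may be replaced by $\B(y,Cr)$. For finite dimensional targets the theorem takes a simple form.

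\begin{cor}\label{c:finite}
Let $A$ and $B$ be compact metric spaces with $\ubdim B<\infty$, let $\nu$ be a probability measure on $B$, and let $\mu_y$ be probability measures on $A$ such that $y\mapsto\mu_y$ is H\"older with some positive exponent. If there are $C,\delta>0$ with
\[
\mu_y(\B(x,r))\le Cr^\delta\,\nu(\B(y,r))\qquad(x\in A,\ y\in B,\ 0<r\le1),
\]
then $B\preceq A$.
\end{cor}

Here Theorem~\ref{t:BK} corresponds to a constant map $y\mapsto\mu_y$.

\subsection{Infinite dimensional convex sets}

Positive length does not guarantee a Lipschitz map onto $[0,1]$, by an example of Vitu\v skin, Ivanov and Melnikov (see \cite[Theorem~1.3]{BK}). For the Hilbert cube, in contrast, the obvious necessary condition is sufficient.

\begin{cor}\label{c:cube}
A compact metric space $A$ can be mapped onto $\prod_{i\ge1}[0,1/i]\subset\ell^2$ by a Lipschitz map if and only if $\iH^h(A)>0$ for $h(r)=\exp(-a/r^2)$ with some $a>0$.
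\end{cor}

For convex domains the covering numbers determine the best H\"older exponent.

\begin{cor}\label{c:holder}
Let $A$ be a compact convex subset of a Banach space with more than one point, and let $B$ be a compact metric space. The supremum of those $\alpha>0$ for which $B$ is an $\alpha$-H\"older image of a compact subset of $A$ equals
\[
\sup\{\alpha>0: N(B,r^\alpha)\le N(A,r)\text{ for all small }r\},
\]
where $\sup\emptyset=0$.
\end{cor}

At the Lipschitz endpoint we make use of the freedom to vary $\mu_y$. For $p>0$ recall the majorizing measure functional
\[
\gamma_p(B)=\inf_\nu\sup_{y\in B}\int_0^\infty\Big(\log\frac1{\nu(\B(y,r))}\Big)^{1/p}dr,
\]
where $\nu$ runs over the probability measures on $B$.

\begin{cor}\label{c:gamma}
Let $A=-A$ be a compact convex subset of a Banach space with $\log N(A,r)\asymp r^{-p}$ as $r\to0$, and let $B$ be a compact metric space. If $\gamma_p(B)<\infty$, then $B\preceq A$. If $A$ is the closed convex hull of the vectors $\pm e_i/\sqrt{\log(i+1)}$ in $\ell^2$, then $B\preceq A$ if and only if $\gamma_2(B)<\infty$.
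\end{cor}

\subsection{Sharpness}

Neither $\eps$ in \eqref{e:main} can be replaced by $o(1)$.

\begin{prop}\label{p:sharp}
Let $\psi\colon[1,\infty)\to[1,\infty)$ be nondecreasing with $\psi(N)=N^{o(1)}$ as $N\to\infty$. For every $0<c\le1$ the conclusion of Theorem~\ref{t:main} can fail if the right-hand side of \eqref{e:main} is replaced by either of
\[
\text{\rm(a)}\quad c\,\frac{\nu(\B(y,r))}{\psi\big(1/\nu(\B(y,r))\big)},\qquad\qquad
\text{\rm(b)}\quad c\,\frac{\nu(\B(y,r))^2}{\psi(N(\iM,cr))}.
\]
In (a) we can take $|\iM|=1$.
\end{prop}

We do not characterize the relation $B\preceq A$ for every individual pair. The natural candidate for such a criterion, a comparison of all Hausdorff measures and covering numbers, is false even for H\"older maps.

\begin{prop}\label{p:covers}
There are compact metric spaces $A$ and $B$ such that for every countable cover $\{U_j\}$ of $A$ by nonempty sets there is a cover $\{V_j\}$ of $B$ with $\diam V_j\le\diam U_j$ for all $j$, but $B$ is not a H\"older image of any subset of $A$.
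\end{prop}

\subsection{Structure of the paper}

After the preliminaries, Section~\ref{s:trees} organizes the measures into a forest and attaches a system of separated clusters to each branch. In Section~\ref{s:main} we merge these systems at random and prove Theorem~\ref{t:main} and Corollary~\ref{c:finite}. Section~\ref{s:gauge} is devoted to Theorem~\ref{t:gauge}, Section~\ref{s:convex} to convex sets, and Section~\ref{s:examples} to the two propositions. We close with some questions.

\section{Preliminaries}\label{s:prel}

Metric spaces are nonempty, measures are Borel, $\B(x,r)$ is a closed ball, and $\|\lambda\|$ is the total mass of $\lambda$. A \emph{gauge function} is a nondecreasing $h\colon[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$ and satisfies $h(0)=h(0+)=0$. In the Hausdorff measure $\iH^h$ and the content $\iH^h_\infty$ a covering set $U$ costs $h(\diam U)$.

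For probability measures $\mu,\mu'$ on a compact metric space, $W(\mu,\mu')$ is the least $s$ for which they have a coupling supported on $\{(x,x'):d(x,x')\le s\}$.

\begin{fact}\label{f:transport}
If $W(\mu,\mu')\le s$ and $\lambda\le\mu$, then there is a measure $\lambda'\le\mu'$ supported in the closed $s$-neighborhood of $\supp\lambda$ with $\|\lambda'\|=\|\lambda\|$ and $Q(\lambda',r)\le Q(\lambda,r+s)$ for all $r$.
\end{fact}

Indeed, multiply the coupling by $\frac{d\lambda}{d\mu}(x)$ and take the second marginal.

A sequence $z_1,z_2,\dots$ in a compact metric space $X$ is \emph{greedy} if each term is as far as possible from the set of earlier ones.

\begin{fact}\label{f:greedy}
If $X\subset Y$, then every point of $X$ is within $2r$ of one of the first $N(Y,r)$ terms of a greedy sequence in $X$. Hence for every $\delta>0$ there is a probability measure $\nu$ on $X$ with $\nu(\B(y,2r))\ge c_\delta N(X,r)^{-1-\delta}$ for all $y$ and $r$.
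\end{fact}

Otherwise $N(Y,r)+1$ terms would be more than $2r$ apart. For the second claim give $z_i$ mass proportional to $i^{-1-\delta}$.

The following form of Frostman's lemma is known, see Howroyd \cite{Ho}. We include the argument because our gauges are not doubling.

\begin{lemma}\label{l:frostman}
If $A$ is compact and $\iH^h(A)>0$, then there are $a>0$ and a probability measure $\mu$ on $A$ with $Q(\mu,r)\le h(7r)/a$ for all $r>0$.
\end{lemma}

\begin{proof}
We have $a=\iH^h_\infty(A)>0$. Given finitely many open balls $U_i$ of radii $s_i$, we claim that some probability measure satisfies $\mu(U_i)\le h(6s_i)/a$ for all $i$. If not, the minimax theorem gives rational $c_i\ge0$ with $\sum c_i1_{U_i}\ge1$ on $A$ and $\sum c_ih(6s_i)<a$. Thus a list of balls, with repetitions, covers $A$ at least $k$ times, and the sum of $h(6s_i)$ over the list is less than $ka$.

Go through the list in order of decreasing radius. Put each ball into one of $k$ families so that each family stays disjoint, and discard it if this is impossible. For $x\in A$, either a ball containing $x$ is discarded, and then it meets a ball of no smaller radius in each family, or each family covers $x$. So the tripled balls of each family cover $A$, and the sum is at least $ka$. This proves the claim.

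Now exhaust the balls with rational radii and centers in a countable dense set, and take a weak limit.
\end{proof}

Let $\varrho$ be the Hamming metric on $\{0,1\}^m$ divided by $m$. McDiarmid's inequality \cite{McD} says that, for the uniform measure, a $1$-Lipschitz function $F$ satisfies $F\le\E F-s$ with probability at most $e^{-2ms^2}$. Applied to distance functions it gives the following.

\begin{fact}\label{f:cube}
In $(\{0,1\}^m,\varrho)$ a ball of radius $1/4$ has measure at most $e^{-m/8}$, and two sets of measure at least $e^{-am}$ are at distance at most $\sqrt{2a}$.
\end{fact}

Finally, a Lipschitz map from a subset of a metric space into a finite metric tree extends to the whole space with the same constant, see e.g.\ \cite{JLPS}.

\section{Weighted forests and clusters}\label{s:trees}

In this section and the next, $t\ge7$ is an integer and
\[
\theta=1/t,\qquad\rho=1/(200t^2).
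\]
Forests are finite and their roots have level $0$. A \emph{weight} on a forest is a positive function whose sum over the roots is at most $1$, and whose sum over the children of a node is at most its value at that node. Its sum over any antichain is then at most $1$.

\begin{lemma}\label{l:forest}
Let $V=\{z_1,z_2,\dots\}$ be a finite metric space, and let $n(y,r)$ be the least index of a point of $\B(y,r)$. Let $R_0,\dots,R_K>0$ satisfy $R_{k+1}\le R_k/8$, with $R_K$ smaller than all nonzero distances in $V$. Then there is a weighted forest, with nodes located at points of $V$, such that
\begin{enumerate}
\item all leaves have level $K$, and there is exactly one at each point of $V$;
\item a node of level $k$ is within $4R_k$ of its children, hence within $5R_k$ of its descendants;
\item the level $k$ ancestor of the leaf $y$ has weight at least $\frac\theta8\,n(y,R_k)^{-1-\theta}$.
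\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_K=V$. To get $S_k$, scan $S_{k+1}$ in the order of the indices, and keep a point unless it is within $R_k$ of a point already kept. Then every $z\in V$ is within $2R_k$ of a point of $S_k$ whose index is not larger. The nodes are the pairs $(k,z)$ with $z\in S_k$. The parent of $(k+1,z)$ is $(k,z')$, where $z'$ is the first point of $S_k\cap\B(z,4R_k)$.

The level $k+1$ ancestor of $y$ is within $5R_{k+1}\le R_k$ of $y$. So it is within $4R_k$ of a point of $S_k$ of index at most $n(y,R_k)$. Therefore the level $k$ ancestor of $y$ has index at most $n(y,R_k)$. This also holds for $k=K$.

Call $(k,z)$ \emph{exceptional} if $k=K$ or if it is not the parent of $(k+1,z)$. If it is exceptional and $0<k<K$, there is an earlier $z'\in S_k$ with $d(z,z')\le4R_k$, and $z,z'$ are not both in $S_{k-1}$. Charge the node to $z$ if $z\notin S_{k-1}$, and to $z'$ otherwise. A point can be charged only at the level where it is dropped. There it is charged at most twice, since the points of $S_{k-1}$ are more than $8R_k$ apart.

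Give each exceptional node $(k,z_i)$ the mass $\frac\theta8i^{-1-\theta}$. Counting also the levels $0$ and $K$, the total mass is at most $\frac\theta8\cdot4\sum_ii^{-1-\theta}\le1$. Let the weight of a node be the mass of its subtree. The subtree of $(k,z)$ contains an exceptional node located at $z$, which gives (3). Finally, delete the nodes whose subtree does not reach level $K$.
\end{proof}

The next lemma is the ball growing argument of Bartal's Ramsey decompositions \cite{Bar}, in the form used by Mendel \cite{Me}. See \cite{MN2,Me2} for the related ultrametric skeleton theorem.

\begin{lemma}\label{l:grow}
Let $\lambda$ be a nonzero finite measure on a compact metric space $A$, let $r>0$ and $q=Q(\lambda,r)$. There are finitely many nonzero measures $\lambda_i\le\lambda$, whose supports have diameter at most $2r$ and mutual distance at least $r/(2t)$, and numbers $w_i>0$ such that
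\[
\sum_iw_i=\|\lambda\|q^{-\theta},\qquad w_i\le q^{1-\theta},\qquad w_i\le\|\lambda_i\|\,Q(\lambda_i,r/2)^{-\theta}.
\]
\end{lemma}

\begin{proof}
We remove balls from $A$ one by one. Let $\lambda'$ be the restriction of $\lambda$ to what is left, and stop if $\lambda'=0$. Otherwise choose $z$ with $\lambda'(\B(z,r/2))=Q(\lambda',r/2)=:q'$, and put $B_j=\B(z,(1+j/t)r/2)$. As $\lambda'(B_t)\le q$, there is a $0\le j<t$ with
\[
\lambda'(B_{j+1})\le(q/q')^\theta\lambda'(B_j).
\]
Set $\lambda_i=\lambda'|_{B_j}$ and $w_i=\lambda'(B_{j+1})q^{-\theta}$, and remove $B_{j+1}$. Since $Q(\lambda_i,r/2)\le q'$, both bounds on $w_i$ hold. For every later center $z'$ the ball $\B(z',r/2)$ is not contained in $B_1$, so $d(z,z')>r/(2t)$. By compactness the process stops, and then $\sum w_i=\|\lambda\|q^{-\theta}$.
\end{proof}

We iterate this while the measure changes along a branch of a forest. It is important that the clusters of a node do not depend on how the branch continues.

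\begin{lemma}\label{l:clusters}
Let $r_k=r_0\rho^k$. Suppose that each node $\tau$ of a forest carries a probability measure $\mu_\tau$ on $A$, and that $W(\mu_\tau,\mu_{\tau'})\le4r_{k+1}$ whenever $\tau$ has level $k$ and $\tau'$ is its child. Then for each node $\tau$, of level $k$ say, there is a finite family $\iC_\tau$ of nonempty subsets $P$ of $A$, with masses $\sigma(P)>0$ of sum $1$, such that
\begin{enumerate}
\item the sets of $\iC_\tau$ have diameter at most $3r_k$ and mutual distance at least $50t\,r_{k+1}$;
\item if $\tau'$ is a child of $\tau$, then each set of $\iC_{\tau'}$ lies in a set $P\in\iC_\tau$, and $\sigma(P)$ is the total mass of the sets of $\iC_{\tau'}$ in $P$;
\item $\sigma(P)\le Q(\mu_\tau,r_k)^{1-\theta}$ for all $P\in\iC_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $P\in\iC_\tau$ will be the closed $5r_{k+1}$-neighborhood of the support of a measure $\lambda_P\le\mu_\tau$ satisfying
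\begin{equation}\label{e:inv}
\sigma(P)\le\|\lambda_P\|\,Q(\lambda_P,r_k/2)^{-\theta}.
\end{equation}
If $\tau$ is a root, apply Lemma~\ref{l:grow} to $\mu_\tau$ and $r_0$. Use the measures $\lambda_i$ with the masses $w_i/\sum_jw_j\le w_i$.

Now let $P\in\iC_\tau$ be given, and let $\tau'$ be a child of $\tau$. Fact~\ref{f:transport} moves $\lambda_P$ to a measure $\lambda\le\mu_{\tau'}$ with
\[
Q(\lambda,r_{k+1})\le Q(\lambda_P,5r_{k+1})\le Q(\lambda_P,r_k/2).
\]
Apply Lemma~\ref{l:grow} to $\lambda$ and $r_{k+1}$. By \eqref{e:inv} we have $\sum_jw_j\ge\sigma(P)$. Use the measures $\lambda_i$ with the masses $\sigma(P)w_i/\sum_jw_j\le w_i$. This gives \eqref{e:inv} and (3) for $\tau'$. The new sets lie in $P$ because $4r_{k+1}+5r_{k+2}\le5r_{k+1}$, so (2) holds. Property (1) follows by induction from $2r_k+10r_{k+1}\le3r_k$ and $r_k/(2t)=100t\,r_{k+1}$.
\end{proof}

We call the members of $\iC_\tau$ \emph{clusters} of type $\tau$ and level $k$. Clusters of different types are regarded as different objects, and they may overlap arbitrarily.

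\section{Random merging, proof of Theorem~\ref{t:main}}\label{s:main}

Let $t=\lceil7/\eps\rceil$. Then
\begin{equation}\label{e:exp}
\eps(1-\theta)\ge6\theta\quad\text{and}\quad(1+\eps)(1-\theta)\ge(1+\theta)^2.
\end{equation}
Put $L=6\rho^{-4}$. The constant $c\le1/L$ will be chosen later, depending only on $t$. We may assume $\diam B>0$. Let $r_k=\frac12\rho^k\diam B$ for $k\ge-1$. We fix a finite set $V\subset B$ and look for an $L$-Lipschitz map from a subset of $A$ onto $V$.

\subsection{Two forests}

For $j\ge0$ take around each $y\in V$ the closed ball of least radius with $\nu$-measure at least $2^{-j}$. Select a maximal disjoint subfamily in order of increasing radius, and let $T_j$ be the set of its centers. Then $|T_j|\le2^j$, and $\dist(y,T_j)\le2r$ whenever $\nu(\B(y,r))\ge2^{-j}$. Enumerate $V$ by listing $T_0,T_1,\dots$ without repetitions, and then the remaining points. We obtain $n(y,2r)\le4/\nu(\B(y,r))$.

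Let $K$ be large. Lemma~\ref{l:forest} with $R_k=4r_k$ gives a forest on $V$ with levels $0,\dots,K-2$ and a weight $p$. We call its nodes \emph{labels}, and add a common root of level $-1$ and weight $1$. The ancestors $b_k(y)$ of $y$ satisfy
\begin{equation}\label{e:p}
p(b_k(y))\ge\tfrac\theta{128}\,\nu(\B(y,2r_k))^{1+\theta}.
\end{equation}

Next enumerate $\{\mu_y:y\in V\}$ greedily and apply Lemma~\ref{l:forest} with $R_k=r_{k+1}$. We get a forest with levels $0,\dots,K+1$ and a weight $\kappa$. Its nodes are the \emph{types}, and $\tau_k(y)$ denotes the level $k$ ancestor of $\mu_y$. The least weight $m_k$ of a type of level $k$ is nonincreasing in $k$, and Fact~\ref{f:greedy} gives
\begin{equation}\label{e:m}
m_k\ge\tfrac\theta8\,N(\iM,r_{k+1}/2)^{-2}.
\end{equation}

Apply Lemma~\ref{l:clusters} to the types, with $\mu_\tau$ the measure at which $\tau$ is located. As $W(\mu_{\tau_k(y)},\mu_y)\le r_k$, the clusters of type $\tau_k(y)$ have mass at most $Q(\mu_y,2r_k)^{1-\theta}$. Note that $2cr_{k-2}\le r_{k+2}/2$. Hence \eqref{e:main} and \eqref{e:exp}--\eqref{e:m} yield
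\begin{equation}\label{e:small}
\sigma(Z)\le\eta\,p(b_{k-2}(y))^{1+\theta}\,m_{k+1}^{3\theta}\qquad(Z\in\iC_{\tau_{k-2}(y)},\ 2\le k\le K),
\end{equation}
where $\eta=c^{1-\theta}(128t)^{1+\theta}(8t)^{3\theta}$.

\subsection{Random rules}

Let $h_k=10r_{k+1}$. A \emph{rule of level $k$} is a linear order of all clusters of level $k$, together with an integer $0\le a(C)\le t+1$ for each of them. Given a cluster $P$ of level $k+1$, its \emph{winner} is the first $C$ with $\dist(P,C)\le a(C)h_k$. It exists, since $P$ lies in a cluster of level $k$. We say that $P$ is \emph{accepted} if its winner satisfies $\dist(P,C)\le(a(C)-1)h_k$. We need two observations.

\begin{enumerate}[(A)]
\item If a rule accepts $P$ and $P'$ with different winners, then $\dist(P,P')>7r_{k+1}$. Otherwise, as both have diameter at most $3r_{k+1}$, the winner of each would be a candidate for the other.
\item At most one cluster of each type of level $k$ is within $(t+1)h_k$ of $P$. Indeed, $2(t+1)h_k+3r_{k+1}<50t\,r_{k+1}$.
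\end{enumerate}

For $2\le k\le K$ we now define a random rule of level $k$, and write $q(P)$ for the probability that it accepts $P$.

For $k=2$ we follow Linial and Saks \cite{LS}. The order is fixed, and the $a(C)\in\{0,\dots,t\}$ are independent with $\Pr(a(C)\ge i)=\beta^i$ for $0\le i\le t$, where $\beta=(m_2/2)^\theta$. Put $i_C=\lceil\dist(P,C)/h_2\rceil$. If $i_C<t$, then, given that $C$ is the winner, $P$ is accepted with probability $\beta$. There are at most $1/m_2$ types of level $2$, so by (B) the winner has $i_C=t$ with probability at most $\beta^t/m_2=1/2$. Thus $q(P)\ge\beta/2\ge m_2^\theta/4$.

For $k\ge3$ we adapt the random partition of Calinescu, Karloff and Rabani \cite{CKR} and its analysis in \cite{MN0}, with whole clusters as centers. All the $a(C)$ equal one uniform random element of $\{2,\dots,t+1\}$. The clusters are listed in increasing order of independent exponential random variables, where a cluster of type $\tau$ has rate $\kappa(\tau)$. Let $F_P(i)$ be the total weight of the types of level $k$ that have a cluster within $ih_k$ of $P$. By (B) and the inequality of arithmetic and geometric means,
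\[
q(P)=\frac1t\sum_{i=1}^t\frac{F_P(i)}{F_P(i+1)}\ge\Big(\frac{F_P(1)}{F_P(t+1)}\Big)^\theta.
\]

Let $P\in\iC_{\tau_{l+1}(y)}$, and for $j\le l+1$ let $P_j$ be the cluster of type $\tau_j(y)$ containing it. We have $F_{P_{j+1}}(t+1)\le F_{P_j}(1)$, because the clusters are nested, $(t+1)\rho\le1$, and $\kappa$ is a weight. Also $F_{P_4}\le1$ and $F_P(1)\ge\kappa(\tau_l(y))\ge\kappa(\tau_{l+1}(y))$. So the product of our bounds telescopes, and for $2\le l\le K$ we get
\begin{equation}\label{e:survive}
\prod_{k=2}^lq(P_{k+1})\ge\tfrac14\,m_2^\theta\,\kappa(\tau_{l+1}(y))^\theta.
\end{equation}

\subsection{The martingales}

We choose the following data independently for the steps $k=2,\dots,K$.
\begin{itemize}
\item For step $2$ we choose one random rule of level $2$, and say that $C$ \emph{owns} the variable $a(C)$.
\item For step $k\ge3$ each cluster of level $k-1$ owns a random rule of level $k$.
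\item For step $k\ge2$ each cluster $C$ of level $k$ owns a random map $\ell_C$. It sends each label $b$ of level $k-3$ to a child $b'$ with probability $p(b')/p(b)$, and to nothing with the remaining probability.
\end{itemize}
Let $\iF_k$ be generated by the data of the steps up to $k$, with $\iF_1$ trivial.

A cluster $P\in\iC_{\tau_{l+1}(y)}$ starts with the root label and goes through the steps $2,\dots,l$. At step $k$ a rule is applied to $P_{k+1}$; for $k\ge3$ it is the rule owned by the winner of the previous step. If $P_{k+1}$ is accepted with winner $C$, then $\ell_C$ is applied to the current label.

Let $G_y(P)$ be the event that at every step $k\le l$ the cluster is accepted and the new label is $b_{k-2}(y)$. Given $\iF_{k-1}$ and success so far, step $k$ succeeds with probability $q(P_{k+1})\,p(b_{k-2}(y))/p(b_{k-3}(y))$, which is not random. Together with Lemma~\ref{l:clusters}(2) this shows that
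\[
X_l(y)=\sum_{P\in\iC_{\tau_{l+1}(y)}}\sigma(P)\,\frac{1_{G_y(P)}}{\Pr(G_y(P))}\qquad(1\le l\le K)
\]
is a martingale with $X_1(y)=1$. By \eqref{e:survive},
\begin{equation}\label{e:prob}
\Pr(G_y(P))\ge\tfrac14\,m_2^\theta\,p(b_{l-2}(y))\,\kappa(\tau_{l+1}(y))^\theta.
\end{equation}

\begin{lemma}\label{l:positive}
If $c$ is small enough in terms of $t$, then with positive probability $X_K(y)\ge1/2$ for all $y\in V$.
\end{lemma}

\begin{proof}
The pairs $v_k(y)=(b_{k-2}(y),\tau_{k+1}(y))$, where $2\le k\le K$ and $y\in V$, form a forest with the weight $u(b,\tau)=p(b)\kappa(\tau)$. The variable $X_k(y)$ depends on $y$ only through $v_k(y)$. For $j\ge0$ a \emph{$j$-path} is a maximal descending path of nodes with $2^{-j-1}<u\le2^{-j}$. The last nodes of the $j$-paths determine them and form an antichain, so there are at most $2^{j+1}$ such paths.

Fix a $j$-path $v_k(y),\dots,v_l(y)$, and drop $y$ from the notation. Write $X_l=\sum_ZY_Z$, where $Z$ runs over $\iC_{\tau_{k-2}}$ and $Y_Z$ collects the terms with $P\subset Z$. Apart from $\iF_{k-1}$, the variable $Y_Z$ depends only on data owned by clusters of level at least $k-1$ that are within $(t+1)h_{k-1}$ of $Z$. No such cluster serves two sets $Z$, since
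\[
2(t+1)h_{k-1}+3r_{k-1}<50t\,r_{k-1}.
\]
So the $Y_Z$ are conditionally independent given $\iF_{k-1}$.

Along the path neither $p$ nor $\kappa$ increases, and $p\kappa$ drops by a factor of at most $2$. Hence $p\kappa^\theta$ drops by a factor of at most $2$ as well. From \eqref{e:small} and \eqref{e:prob} we get
\[
0\le Y_Z\le\frac{8\eta\,p(b_{k-2})^{1+\theta}m_{k+1}^{3\theta}}{m_2^\theta\,p(b_{k-2})\,\kappa(\tau_{k+1})^\theta}\le8\eta\,u(v_k)^\theta\le8\eta\,2^{-j\theta}=:D_j.
\]
The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ now gives, for $s>0$,
\[
\E(e^{-sX_l}\mid\iF_{k-1})\le\exp\big(-(s-s^2D_j/2)X_{k-1}\big).
\]
Let $\delta_j=D_j^{1/4}$. Call the path \emph{bad} if $X_{k-1}\ge1/2$ and $X_i<(1-\delta_j)X_{k-1}$ for some $k\le i\le l$. Apply Doob's inequality, conditionally on $\iF_{k-1}$, to the submartingale $e^{-sX_i}$ with $s=\delta_j/D_j$. It shows that the path is bad with probability at most
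\[
\exp(-\delta_j^2/(4D_j))=\exp(-D_j^{-1/2}/4).
\]

Choose $c$, and with it $\eta$, so small that
\[
\sum_{j\ge0}\delta_j\le\frac12\quad\text{and}\quad\sum_{j\ge0}2^{j+1}\exp(-D_j^{-1/2}/4)<1.
\]
Then with positive probability no path is bad. The branch of any $y$ splits into initial segments of $j$-paths with different values of $j$. By induction along these segments, $X_k(y)\ge\prod_j(1-\delta_j)\ge1/2$ for all $k$.
\end{proof}

\subsection{The map}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix an outcome given by Lemma~\ref{l:positive}. For each $y\in V$ choose $P^y\in\iC_{\tau_{K+1}(y)}$ such that $G_y(P^y)$ holds, and a point $x_y\in P^y$.

Turn the labels into a metric tree $T$ by giving length $16r_k$ to the edges between the levels $k$ and $k+1$. Locate its root at any point of $B$. Each edge is at least as long as the distance in $B$ between the locations of its ends. The leaves are the points of $V$, so $d(y,y')\le d_T(y,y')$.

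If $y\ne y'$, then $P^y$ and $P^{y'}$ end with different labels, so their winners differ at some step. Let $k$ be the first such step. Before it they have the same label, that is, $b_{k-3}(y)=b_{k-3}(y')$. At step $k$ the same rule is applied to both. By (A),
\begin{equation}\label{e:lip}
d(y,y')\le d_T(y,y')\le40r_{k-3}\le7Lr_{k+1}\le L\,d(x_y,x_{y'}).
\end{equation}

Let $V$ increase to a countable dense subset of $B$. Along a diagonal subsequence each $x_y$ converges, and the limits still satisfy $d(y,y')\le L\,d(x_y,x_{y'})$. So $x_y\mapsto y$ is well defined and $L$-Lipschitz. Its extension to the closure $A'$ of its domain has a compact dense image, hence it is onto.

If $B$ is geodesic, send the edges of $T$ to geodesics to get a $1$-Lipschitz map $T\to B$. By \eqref{e:lip} the map $x_y\mapsto y\in T$ extends to an $L$-Lipschitz map $A\to T$. The composition maps $A$ into $B$ and covers $V$. The Arzel\`a--Ascoli theorem gives an $L$-Lipschitz limit that maps $A$ onto $B$.
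\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:finite}]
Let $\iM=\{\mu_y:y\in B\}$, and average $\nu$ with a measure from Fact~\ref{f:greedy}. For some $s\ge\delta$ we then have $N(\iM,r)\le r^{-s}$ and $\nu(\B(y,r))\ge r^s$ for all $y$ and all small $r$. So \eqref{e:main} holds for small $r$ with $\eps=\delta/(3s)$.
\end{proof}

\section{Gauge functions, proof of Theorem~\ref{t:gauge}}\label{s:gauge}

\begin{proof}[Proof of (ii)$\Rightarrow$(i)]
Choose $0<\delta\le1$ with $(1+\delta)^2<1+\eps$. Lemma~\ref{l:frostman} and Fact~\ref{f:greedy} give probability measures $\mu$ on $A$ and $\nu$ on $B$ such that for all $y$ and all small $r$
\[
Q(\mu,r)\le g(7Cr)^{1+\eps}/a\quad\text{and}\quad\nu(\B(y,14Cr))\ge c_\delta\,g(7Cr)^{1+\delta}.
\]
Thus $Q(\mu,r)/\nu(\B(y,14Cr))^{1+\delta}\to0$ uniformly in $y$. Shrink the metric of $B$ and apply Theorem~\ref{t:main} with $\iM=\{\mu\}$. This also proves the statement about geodesic targets.
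\end{proof}

For the converse we place high dimensional Hamming cubes at widely separated scales. Compositions of finite spaces with strong concentration are the standard source of examples in metric Ramsey theory, see \cite{BLMN,MN1}.

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
Suppose that (ii) fails. Then for every positive integer $j$ there are arbitrarily small $r$ with
\begin{equation}\label{e:fail}
h(r)>g(jr)^{1+1/j}.
\end{equation}
We define parameters recursively, starting from $r_0=T_0=b_0=1$. At stage $k\ge1$ let $p_k=T_{k-1}+1$, choose $0<S_k<r_{k-1}$ with $g(S_k)\le1/(b_{k-1}+p_k)$, and put $\delta_k=S_k/k$. Fix $j=j_k\ge k$ with $8r_{k-1}/\sqrt j\le\delta_k$. For a small $r_k$ satisfying \eqref{e:fail} put
\[
R_k=jr_k,\qquad m_k=\Big\lceil\Big(1+\frac1j\Big)\log_2\frac1{g(R_k)}\Big\rceil,\qquad n_k=\Big\lfloor\frac{1/g(R_k)-b_{k-1}}{p_k}\Big\rfloor.
\]
As $r_k\to0$ we have $m_k\to\infty$ and $(\log_2n_k)/m_k\to j/(j+1)>1-1/j$. So we can require
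\[
4R_k\le\delta_k,\qquad e^{-m_k/8}\le h(\delta_k),\qquad n_k/T_{k-1}\ge2^{(1-1/j)m_k}.
\]
Finally let $T_k=2^{m_k}T_{k-1}$ and $b_k=b_{k-1}+p_kn_k$.

Let $A=\prod_{k\ge1}\{0,1\}^{m_k}$. If $x$ and $x'$ first differ in the $k$th coordinate, put
\[
d(x,x')=\max\{\delta_k,\,4r_{k-1}\varrho(x_k,x'_k)\}.
\]
A \emph{$k$-cylinder} is obtained by fixing the first $k$ coordinates. There are $T_k$ of them, each of diameter at most $4r_k\le\delta_k$. It follows that $A$ is a compact metric space.

Let $\mu$ be the uniform product measure. If $r_k\le\diam U<\delta_k$, then $U$ lies in a $k$-cylinder, so $\mu(U)\le2^{-m_k}\le h(r_k)$. If $\delta_k\le\diam U<r_{k-1}$, then the $k$th coordinates of the points of $U$ lie in a ball of radius $1/4$, so $\mu(U)\le h(\delta_k)$ by Fact~\ref{f:cube}. Hence $\iH^h(A)\ge1$.

Let $B$ consist of a point $o$ and of disjoint sets $B_k$, where $B_k$ has $p_k$ rows of $n_k$ points. Two points in one row of $B_k$ are at distance $R_k$. A point of $B_k$ is at distance $S_k$ from the other rows of $B_k$, from all $B_l$ with $l>k$, and from $o$. This is a compact ultrametric space. For $R_k\le r<S_k$ we have $N(B,r)\le b_{k-1}+p_k\le1/g(S_k)$, and for $S_{k+1}\le r<R_k$ we have $N(B,r)\le b_k\le1/g(R_k)$. So $N(B,r)\le1/g(r)$ for all $r<S_1$.

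Assume that an $L$-Lipschitz map sends a subset of $A$ onto $B$. Take $k>4L$ and choose a preimage of each point of $B_k$. These lie in different $k$-cylinders, since $R_k/L>4r_k$. For each row, some $(k-1)$-cylinder contains at least $n_k/T_{k-1}$ of its preimages. As $p_k>T_{k-1}$, two rows have the same such cylinder. The $k$th coordinates of their preimages in it form two sets of measure at least $2^{-m_k/j_k}$. By Fact~\ref{f:cube} these sets are within $2/\sqrt{j_k}$ of each other. Thus two points at distance $\delta_k$ have images at distance $S_k=k\delta_k$, a contradiction.
\end{proof}

\section{Lipschitz and H\"older maps between convex sets and metric spaces}\label{s:convex}

\begin{proof}[Proof of Corollary~\ref{c:cube}]
Let $I$ be the Hilbert cube. The points of $I$ whose first $n$ coordinates are multiples of $1/n$ and whose other coordinates vanish form a $\sqrt{2/n}$-net. Their number is at most $\prod_{i\le n}(1+n/i)\le4^n$. So $N(I,r)\le\exp(C/r^2)$ for small $r$. As $I$ is geodesic, Theorem~\ref{t:gauge} with $\eps=1$ gives sufficiency.

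The product $\mu$ of the uniform measures satisfies $Q(\mu,r)\le n!\,\omega_nr^n\le(C'r\sqrt n)^n$ for all $n$, where $\omega_n$ is the volume of the Euclidean unit ball. Taking $n=\lfloor(eC'r)^{-2}\rfloor$ shows that $I$ has positive Hausdorff measure for some gauge $\exp(-a/r^2)$. If $I$ is an $L$-Lipschitz image of $A$, the same holds for $A$ with $a/L^2$ in place of $a$.
\end{proof}

In the next two proofs we use the following remark. Suppose that the $X_j$ are independent, and that $X_j$ is uniform on a finite set $E_j$ whose points are more than $s_j$ apart. Conditioning on the other terms shows that the law $\mu$ of $\sum\lambda_jX_j$, where $\lambda_j>0$, satisfies
\begin{equation}\label{e:sum}
Q(\mu,\lambda_js_j/2)\le1/|E_j|.
\end{equation}
For related Frostman measures in infinite dimensions see \cite{MRV}.

\begin{proof}[Proof of Corollary~\ref{c:holder}]
An $\alpha$-H\"older onto map gives $N(B,Cr^\alpha)\le N(A,r)$, and one inequality follows. For the other we may assume $\diam A\le1$. Suppose $N(B,r^\alpha)\le N(A,r)$ for small $r$, and let $\delta=1/m$ for a positive integer $m$.

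Let $r=2^{-j}$ and $N=N(A,r)$. Cover $A$ successively by balls of radii $r^\delta,r^{2\delta},\dots,r$. We see that for some $0\le i<m$ a ball of radius $r^{i\delta}$ in $A$ contains at least $N^\delta$ points that are more than $r^{(i+1)\delta}$ apart. Shrinking them towards the center, we get at least $N^\delta$ points of $A$ that lie in a ball of radius $r/4$ and are more than $r^{1+\delta}/4$ apart. There are also $N$ points of $A$ that are more than $r$ apart. The midpoints between the two sets form a set $E_j\subset A$ of at least $N^{1+\delta}$ points that are more than $r^{1+\delta}/8$ apart.

By \eqref{e:sum} with $\lambda_j=1/(j(j+1))$, some probability measure on $A$ satisfies
\[
Q(\mu,r^{1+2\delta})\le N(A,r)^{-1-\delta}\quad\text{for all small }r.
\]
Choose $0<a,b\le1$ with $a/b=\alpha/(1+2\delta)$, and let $g(s)=1/N(A,s^{1/(b\alpha)})$. Theorem~\ref{t:gauge} applies to $(A,d^a)$ and $(B,d^b)$ with the gauges $g$ and $h=g^{1+\delta}$. It gives an $\alpha/(1+2\delta)$-H\"older onto map. Let $m\to\infty$.
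\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gamma}]
If $C$ is large, there are $a>0$ and $j_0\ge2$ such that $N(A,2^{1-j})/N(A,C2^{-j})\ge\exp(3a2^{jp})$ for all $j\ge j_0$. So some ball $\B(x_j,C2^{-j})$ of $A$ contains at least this many points that are more than $2^{1-j}$ apart. Applying $x\mapsto(x-x_j)/2$, we get a set $E_j\subset A\cap\B(0,C2^{-j})$ with $|E_j|\ge\exp(3a2^{jp})$ whose points are more than $2^{-j}$ apart.

Let $\iM$ consist of the laws of $\sum_{j\ge j_0}\lambda_jX_j$, where $\lambda_j$ is a positive integer multiple of $2^{-j}$ and $\sum\lambda_j\le1$. Two sequences that agree up to the index $J$ give measures at distance $O(2^{-J})$. Hence $\log N(\iM,r)=O(\log^2(1/r))$.

Let $\nu$ witness $\gamma_p(B)<\infty$, and let $s_j(y)$ be the least radius $s$ with $\nu(\B(y,s))\ge\exp(-a2^{jp})$. Then
\[
\sum_{j\ge1}2^js_j(y)=\int_0^\infty\sum_{j:\,s_j(y)>r}2^j\,dr\le2a^{-1/p}\int_0^\infty\Big(\log\frac1{\nu(\B(y,r))}\Big)^{1/p}dr.
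\]
After shrinking $B$ this is at most $1/8$ for all $y$. Let $\lambda_j$ be the least positive multiple of $2^{-j}$ with $\lambda_j\ge2^{j+1}s_{j-1}(y)$. Then $\sum_{j\ge j_0}\lambda_j\le1$, so this sequence defines a measure $\mu_y\in\iM$.

Given $r\le2^{-2j_0-1}$, let $j$ be the largest index with $\lambda_j2^{-j-1}\ge r$. Then $r>\lambda_{j+1}2^{-j-2}\ge\max\{s_j(y),2^{-2j-3}\}$. By \eqref{e:sum},
\[
Q(\mu_y,r)\le\exp(-3a2^{jp})\le\nu(\B(y,r))^2\exp\big(-a(8r)^{-p/2}\big).
\]
So \eqref{e:main} holds with $\eps=1$ for all small $r$, and $B\preceq A$.

Now let $A$ be the given convex hull. Talagrand's theorem \cite{T} states that $\gamma_2$ is finite for a subset of $\ell^2$ on which the canonical Gaussian process has finite expected supremum. For independent standard normal $\xi_i$ we have $\E\sup_i|\xi_i|/\sqrt{\log(i+1)}<\infty$, so $\gamma_2(A)<\infty$. This implies $\log N(A,r)=O(r^{-2})$, and the vertices give the matching lower bound. Thus the first part applies with $p=2$.

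Conversely, let $f\colon A'\to B$ be $L$-Lipschitz and onto. Compose a Borel nearest point map $A\to A'$ with $f$. For $x\in A'$ the composition sends $\B(x,r)$ into $\B(f(x),2Lr)$. Pushing measures forward, we get $\gamma_2(B)\le2L\gamma_2(A)<\infty$.
\end{proof}

\section{Examples, proof of Propositions~\ref{p:sharp} and \ref{p:covers}}\label{s:examples}

The following construction encodes a coloring problem. Let $H$ be a finite metric space with at least two points, and let $S_1,S_2,\dots$ be a finite or infinite sequence of subsets of $H$. Fix $0<\rho_1<1/10$, and put
\[
\rho_{i+1}=\rho_i^{i+1},\qquad n_i=|H|^2\Big(1+\sum_{j<i}n_j^3\Big).
\]
For each $i$ and each $a\in S_i$ attach to $a$ a set of $n_i^3$ new points, of \emph{rank} $i$ and \emph{height} $\rho_i$. The points of $H$ have height $0$. The \emph{star} of $a$ consists of $a$ and the points attached to it. The distance of two distinct points in the stars of $a$ and $a'$ is the maximum of their heights and $d(a,a')$. We obtain a compact metric space $A^*$.

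In the same way we build an ultrametric space $B^*$ from two points $0,1$ at distance $1/10$, attaching $n_i$ points of rank $i$ to each of them. By the choice of $n_i$,
\begin{equation}\label{e:rank}
\text{any $n_i$ points of $A^*$ that are more than $\rho_{i+1}$ apart include one of rank $i$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
Let $m$ be large, let $H=(\{0,1\}^m,\varrho)$ and $K=\lceil16\psi(2^m)/c\rceil=2^{o(m)}$. By Fact~\ref{f:cube},
\begin{equation}\label{e:close}
\text{two subsets of $H$ of size at least $2^m/K$ are at distance less than $c/10$.}
\end{equation}

(a) Let $A=H$. Let $B$ consist of two groups of $n=\lceil2^m/K\rceil$ points, with distance $1/m$ within a group and $1/10$ between the groups. Let $\mu$ and $\nu$ be uniform. For $r<1/m$ we have $\nu(\B(y,r))=1/(2n)$ and $Q(\mu,r)=2^{-m}\le c/(2n\psi(2n))$. For $1/m\le r\le1/10$ we have $\nu(\B(y,r))\ge1/2$ and $Q(\mu,r)\le e^{-m/8}$. So the modified hypothesis holds. Applying \eqref{e:close} to the preimages of the two groups rules out a $(1/c)$-Lipschitz onto map.

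(b) As $K\le e^{m/8}$, Fact~\ref{f:cube} gives a set $S\subset H$ of $K$ points that are more than $1/4$ apart. Let $S_1,\dots,S_{2^m}$ be its translates modulo $2$, and build $A^*$ and $B^*$ with $\rho_1=1/m<c/10$. Let $\iM$ consist of the uniform measures $\mu_i$ on the points of rank $i$ of $A^*$. Let $\nu$ give mass $1/4$ to each of $0$ and $1$, and mass $1/(4\cdot2^mn_i)$ to each point of rank $i$.

Let $y$ have rank $i$. For $\rho_i\le r\le1/10$ we have $Q(\mu_i,r)\le1/K$ and $\nu(\B(y,r))\ge1/4$. For $r<\rho_i$ we have $Q(\mu_i,r)=1/(Kn_i^3)$. As $n_i\ge4^m$, in both cases
\[
Q(\mu_i,r)\le16\,\nu(\B(y,r))^2/K\le c\,\nu(\B(y,r))^2/\psi(|\iM|).
\]
For $y\in\{0,1\}$ this holds with any $i$. So the modified hypothesis is satisfied.

Suppose that a $(1/c)$-Lipschitz map sends a subset of $A^*$ onto $B^*$. For $b\in\{0,1\}$ let $U_b$ be the set of those $a\in H$ whose star contains a point mapped into the star of $b$. Since $c\rho_i>\rho_{i+1}$, by \eqref{e:rank} the set $U_b$ meets every $S_i$. Hence $|U_b|\ge2^m/K$. By \eqref{e:close}, two points at distance less than $c/10$ are mapped into different stars, a contradiction.
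\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:covers}]
Let $H$ consist of three points at mutual distance $1$, and let the infinite sequence $S_i$ run periodically through its two-element subsets. Put $A=A^*$ and $B=B^*$.

Let $\{U_j\}$ cover $A$. If the cover is infinite, singletons will do for $\{V_j\}$. So let it be finite, with diameters $d_1\ge d_2\ge\cdots$. If $d_1\ge1/10$, take $V_1=B$. Otherwise each $U_j$ lies in one star, and $d_2>0$ because the stars are infinite. Let $V_1$ and $V_2$ be the balls of radius $d_2$ around $0$ and $1$; their diameters are at most $d_2$. If they do not cover $B$, let $i$ be the largest index with $\rho_i>d_2$. One of the two stars over $S_i$ misses $U_1$, and its points of rank $i$ lie in different sets $U_j$. So the cover has at least $n_i^3\ge2+2\sum_{j\le i}n_j$ members, and we can cover the rest of $B$ by singletons.

Suppose that $f\colon A'\to B$ is H\"older and onto. We may assume that $A'$ is closed. Let $b\in\{0,1\}$. For all large $i$, by \eqref{e:rank}, some point of rank $i$ in the star of $b$ has a preimage of rank $i$, which lies in a star over $S_i$. Letting $i\to\infty$ in each residue class modulo $3$, we see that every two-element subset of $H$ contains a point mapped to $0$ and a point mapped to $1$. This is impossible for three points.
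\end{proof}

\section{Open questions}

Our proof of Theorem~\ref{t:main} gives a Lipschitz constant of order $\eps^{-8}$, and we made no attempt to optimize it. What is the correct order?

The examples for Proposition~\ref{p:sharp} rely on cubes of unbounded dimension. If $A$ is a subset of a fixed Euclidean space, what is the smallest function of $N(\iM,cr)$ that can stand in the denominator of \eqref{e:main}?

Proposition~\ref{p:covers} shows that a criterion for $B\preceq A$ valid for all pairs must detect coloring obstructions. We do not know whether these can occur when $A$ is convex. In particular, can the spaces $B\preceq A$ be described by chaining functionals, as in Corollary~\ref{c:gamma}, for every symmetric compact convex set $A$ with $\log N(A,r)\asymp r^{-p}$?

\end{document}
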